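\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\supp}{supp}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\PS}{\mathbf{PS}}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title{Ultrafilters in Silver extensions are Tukey large}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E35}
\keywords{Tukey top ultrafilter, Silver forcing, P-point, P-measure, nowhere dense ultrafilter}

\begin{document}

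\begin{abstract}
We prove that every non-principal ultrafilter on $\omega$ is Tukey top in the side-by-side Silver models. This answers the product case of a question of Chodounsk\'y, Guzm\'an and Verner. In the iterated Silver model we show that every non-principal ultrafilter is Tukey above $[\omega_1]^{<\omega}$. Both results strengthen the theorem of Chodounsk\'y and Guzm\'an that these models have no P-points. In contrast, all these models contain a P-measure, which answers a question of Borodulin-Nadzieja, Cancino-Manr\'iquez and Morawski. We also describe a Borel relative of Silver forcing whose iteration leaves neither P-measures nor nowhere dense ultrafilters.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Ultrafilters are often classified by how well their countable subfamilies can be intersected. All ultrafilters in this paper are non-principal ultrafilters on $\omega$. An ultrafilter $\U$ is a \emph{P-point} if it contains a pseudointersection of each of its countable subfamilies. At the other extreme, an indexed family $\{X_\xi\mid\xi\in\lambda\}\subseteq\U$ is \emph{strongly unbounded} if $\bigcap_{\xi\in y}X_\xi\notin\U$ for every infinite $y\subseteq\lambda$. Such a family exists exactly when $(\U,\supseteq)$ is Tukey above $[\lambda]^{<\omega}$, and $\U$ is \emph{Tukey top} if there is one with $\lambda=\mathfrak c$. Isbell~\cite{Is} constructed a Tukey top ultrafilter and asked whether other Tukey types occur. Dobrinen and Todorcevic~\cite{DT} showed that P-points, and more generally basically generated ultrafilters, have no uncountable strongly unbounded family.

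The first model without P-points is due to Shelah, see~\cite{Wi}. Chodounsk\'y and Guzm\'an~\cite{CG} proved that there are no P-points in the \emph{Silver model}, the extension of a model of $\CH$ by the countable support iteration of Silver forcing of length $\omega_2$. They proved the same for countable support products of Silver forcing. Horvath and \"Ozalp~\cite{HO} later showed that the Silver model has no Laver ultrafilters.

Isbell's problem was solved by Cancino-Manr\'iquez and Zapletal~\cite{CZ}. They built models in which all ultrafilters are Tukey top, as well as a countable support iteration making all ultrafilters Tukey above $[\omega_1]^{<\omega}$. Their posets are designed for this purpose and take filters as parameters. The possibility that Silver forcing already suffices goes back to~\cite{CG}. For products, Chodounsk\'y, Guzm\'an and Verner~\cite{CGV} obtained a family satisfying the definition of strong unboundedness for all countable sets $y$ \emph{from the ground model}. They left the following open.

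\begin{problem}
Is every ultrafilter Tukey top after adding Silver reals with countable support, either side-by-side or by iteration?
\end{problem}

Theorem~\ref{thm:product} gives a positive answer for products. For the iteration our answer is partial. Theorem~\ref{thm:iteration} states that every ultrafilter in the Silver model is Tukey above $[\omega_1]^{<\omega}$, so this model has no basically generated ultrafilters. Both theorems come from one dichotomy: if the natural family given by the Silver reals is not strongly unbounded, then the ultrafilter has a guessing property, and this property provides a different strongly unbounded family, of size $\mathfrak c$.

\smallskip

Another possible strengthening of~\cite{CG} concerns measures. By a \emph{measure} we mean a finitely additive probability measure on $\mathcal P(\omega)$ vanishing on finite sets. It is a \emph{P-measure} if each decreasing sequence $\langle X_i\mid i\in\omega\rangle$ has a pseudointersection of measure $\inf_i\mu(X_i)$. Mekler~\cite{Mek} showed that P-measures need not exist. Borodulin-Nadzieja, Cancino-Manr\'iquez and Morawski~\cite{BCM} found a model with a P-measure and no P-point, and asked the following.

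\begin{problem}
Is there a P-measure in the Silver model?
\end{problem}

Theorem~\ref{thm:measure} shows that there is one, and likewise in the product models. A different definable poset does remove P-measures. Recall that a \emph{canonical model} is obtained by a countable support iteration of Borel proper posets of length $\omega_2$, and that $\U$ is \emph{nowhere dense}~\cite{Ba2} if every $\varphi\colon\omega\to2^\omega$ maps some element of $\U$ to a nowhere dense set. All P-points are nowhere dense. Models without nowhere dense ultrafilters were constructed in~\cite{Sh} and~\cite{CZ}, again by posets with filters as parameters. Theorem~\ref{thm:nwd} provides a canonical model with no nowhere dense ultrafilters and no P-measures.

\medskip

We write $\HH$ for the set of non-decreasing unbounded functions in $\omega^\omega$, and $\|x\|$ for the distance of a real number $x$ from the nearest integer. An extension $W$ of $V$ has the \emph{Sacks property} if for every $f\in\omega^\omega\cap W$ there is $S\in V$ with $f(n)\in S(n)$ and $|S(n)|\le n+1$ for all $n$. It is well known that $n+1$ can be replaced by $w(n)$ for any positive $w\in\HH\cap V$. In such an extension every function in $\omega^\omega$ is bounded by one from $V$, and hence every element of $\HH$ lies above an element of $\HH\cap V$. Standard facts on countable support iterations, including the preservation of properness and of the Sacks property, can be found in~\cite{BJ,Ba1}.

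\section*{Raising Tukey types with Silver reals}

\noindent
The Silver forcing $\PS$ is the set of partial functions $p$ from $\omega$ to $2$ such that $\cod p=\omega\setminus\dom p$ is infinite, ordered by reverse inclusion. In this section and the next, $\PP$ stands either for the countable support product $\bigotimes_\kappa\PS$ with $\kappa$ infinite, or for the countable support iteration $\PS_{\omega_2}$. The generic real at coordinate $\alpha$ is $r_\alpha$. Both posets are proper, have the Sacks property, and are $\omega_2$-c.c.\ under $\CH$, see~\cite{CG,CGV}.

Let $p\in\PP$ and let $A$ be a countable set of coordinates containing $\supp p$. Outside the support, $p(\alpha)$ is the empty function. Let $a_{\alpha,0}<a_{\alpha,1}<\cdots$ enumerate $\cod p(\alpha)$; in the iteration this is computed in $V[G_\alpha]$. The \emph{code} of a generic filter containing $p$ is the function $g\in2^{A\times\omega}$ given by $g(\alpha,j)=r_\alpha(a_{\alpha,j})$.

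A \emph{pattern} is a partial function $\sigma$ from $A\times\omega$ to $2$ which is undefined at infinitely many points of each column $\{\alpha\}\times\omega$. We obtain a condition $p*\sigma\le p$ by adding to each $p(\alpha)$ the pairs $(a_{\alpha,j},\sigma(\alpha,j))$ for $(\alpha,j)\in\dom\sigma$. This condition forces $\sigma\subseteq\dot g$. The next lemma is a standard fusion argument in the manner of~\cite{BL}; a proof is given in the Appendix.

\begin{lemma}\label{lem:read}
Let $\tau_i$, $i\in\omega$, be $\PP$-names for elements of $V$. For densely many $p\in\PP$ there are a countably infinite $A\supseteq\supp p$ and locally constant functions $f_i$ on $2^{A\times\omega}$ such that $p\Vdash\tau_i=f_i(\dot g)$ for all $i$.
\end{lemma}

By compactness each $f_i$ depends on finitely many coordinates and has finite range. The set $A$ can be enlarged to any countable superset.

Our guessing property is related to the principle $\diamondsuit^-(\U)$ of Benhamou and Wu~\cite{BW}. Their principle asks that continuum many reals be guessed by lists of one common small size. We allow the position in the list to depend on the real, so a different argument is needed. It is a counting argument of the kind familiar from Kolmogorov complexity.

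\begin{definition}
Let $V\subseteq W$ be models and let $\U\in W$ be an ultrafilter. We say that $\U$ \emph{guesses} $V$ if there are $\ell\in\HH\cap V$ and an array $\langle u(k,j)\mid k,j\in\omega\rangle\in W$ with $u(k,j)\in2^{\ell(k)}$ such that
\[T(z,h)=\{k\mid u(k,j)=z\res\ell(k)\text{ for some }j<h(k)\}\in\U\]
for all $z\in2^\omega\cap V$ and $h\in\HH\cap V$.
\end{definition}

\begin{lemma}\label{lem:guess}
If $W$ has the Sacks property over $V$ and $\U$ guesses $V$, then $\U$ is Tukey top in $W$.
\end{lemma}

\begin{proof}
An \emph{$n$-matrix} is an $n\times n$ matrix with entries in $2^n$. A sequence $\langle M_n\mid n\in\omega\rangle$ in which $M_n$ is an $n$-matrix is coded by the real obtained by concatenating all the entries. The matrix $M_n$ can be read from the first $1^3+\dots+n^3$ digits of this real. Let $n(k)$ be the largest $n$ with $1^3+\dots+n^3\le\ell(k)$, and let $M(k,j)$ be the $n(k)$-matrix read from $u(k,j)$. For each sequence $\langle M_n\rangle\in V$ and each $h\in\HH\cap V$ we have
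\begin{equation}\label{eq:matrix}
\{k\mid M(k,j)=M_{n(k)}\text{ for some }j<h(k)\}\in\U.
\end{equation}

For $s\in2^{n(k)}$ let $\rho_k(s)$ be the least $t$ such that, for some $j<t$, the string $s$ occurs in the first $t$ rows and first $t$ columns of $M(k,j)$. Put $\rho_k(s)=\infty$ if there is no such $t$. At most $t^3$ strings satisfy $\rho_k(s)\le t$. Let $t_0=1$ and $t_{m+1}=t_m^3+1$, and for $z\in2^\omega\cap W$ define
\[Y_z=\{k\mid t_m<\rho_k(z\res n(k))\le t_{m+1}\text{ for some even }m\}.\]

Let $\langle z_i\mid i\in\omega\rangle\in W$ be a sequence of distinct reals. We show that the set of $k$ which lie in some but not all of the sets $Y_{z_i}$ belongs to $\U$. Let $d(n)$ be the largest $d\le n$ such that the strings $z_i\res n$, $i<d$, are distinct. Then $d\in\HH$, so there is a positive $w\in\HH\cap V$ with $t_{w(n)+2}\le d(n)$ for almost all $n$. By the Sacks property there is $\langle M_n\rangle\in V$ such that, for almost all $n$, the sequence $\langle z_i\res n\mid i<n\rangle$ is one of the first $w(n)$ rows of $M_n$.

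Apply~\eqref{eq:matrix} with $h(k)=w(n(k))$. Take any sufficiently large $k$ in the resulting set, write $n=n(k)$, and let $m\in\{w(n),w(n)+1\}$. Then $w(n)\le t_{m+1}\le d(n)$. Hence the strings $z_i\res n$, $i<t_{m+1}$, are distinct and satisfy $\rho_k(z_i\res n)\le t_{m+1}$. There are more than $t_m^3$ of them, so one has $\rho_k(z_i\res n)>t_m$. The two values of $m$ have different parities, and thus $k$ lies in some but not all of the $Y_{z_i}$.

Let $X_z$ be whichever of $Y_z$ and $\omega\setminus Y_z$ belongs to $\U$. Every infinite set of reals has a countably infinite subset on which the same alternative is chosen. Therefore $\{X_z\mid z\in2^\omega\cap W\}$ is strongly unbounded.
\end{proof}

We treat the product and the iteration together, using the following sets $I,J\in V$ of coordinates.
\begin{itemize}
\item If $\PP=\bigotimes_\kappa\PS$, then $J$ is any proper subset of $\kappa$ and $I=\kappa\setminus J$.
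\item If $\PP=\PS_{\omega_2}$, then $J=\emptyset$ and $I=\{0\}$.
\end{itemize}
In both cases $p(\alpha)$ is a ground model Silver condition whenever $\alpha\in I$. We write $G_J$ for the restriction of $G$ to $J$, so $V[G_\emptyset]=V$.

In $V$, fix a set $\Theta$ of continuum many real numbers which, together with $1$, are linearly independent over the rationals. Let $S_\alpha(k)=|k\cap r_\alpha^{-1}(1)|$. For $\xi=(\alpha,\theta)\in I\times\Theta$ define $x_\xi\colon\omega\to4$ by
\[x_\xi(k)=c\quad\text{iff}\quad\theta S_\alpha(k)\in\left[\tfrac c4,\tfrac{c+1}4\right)\pmod1.\]
Given an ultrafilter $\U$, let $X_\xi$ be the fibre of $x_\xi$ which belongs to $\U$.

\begin{proposition}\label{prop:main}
Let $G\subset\PP$ be generic over $V$, and let $\U\in V[G]$ be an ultrafilter extending an ultrafilter $\U_0$ of the model $V[G_J]$. Then in $V[G]$ either $\{X_\xi\mid\xi\in I\times\Theta\}$ is strongly unbounded or $\U$ is Tukey top.
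\end{proposition}

Here is the idea. Suppose that infinitely many $x_\xi$ take the same value on a set $Z\in\U$. We write a ground model real $z$ into the generic reals, so that the $i$-th digit of $z$ decides whether the $i$-th of these functions is shifted by half a turn. The information that $k\in Z$ then reveals $z$ digit by digit, provided we know the values of the generic reals at the positions left undecided. These positions can be made arbitrarily sparse, so $z$ appears early in a list depending only on $k$. The two alternating families of intervals at the end of the proof are used as in~\cite{CG}.

\begin{proof}
Assume that the family is not strongly unbounded. By Lemma~\ref{lem:guess} it suffices to show that $\U$ guesses $V$. There are $c\in4$ and distinct $\xi_0,\xi_1,\ldots\in I\times\Theta$ such that
\[Z=\{k\mid x_{\xi_i}(k)=c\text{ for all }i\}\in\U.\]
Fix names for these objects, where $\dot\U_0$ involves only the coordinates in $J$. Choose $p\in G$ forcing that the $\dot\xi_i$ are distinct elements of $I\times\Theta$ and that $\dot Z$ meets every element of $\dot\U_0$. By Lemma~\ref{lem:read} we may assume $p\Vdash\dot\xi_i=f_i(\dot g)$, where each $f_i$ is locally constant on $2^{A\times\omega}$. For every $g\in2^{A\times\omega}$ the values $f_i(g)$ are distinct elements of $I\times\Theta$, since any two of them are forced to be the values of the corresponding names by $p*(g\res F)$ for a large finite $F$. Enlarge $A$ to include the first coordinates of all these values.

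\smallskip

We first work in $V$. Recursively, let $y_i(g)=f_j(g)$ for the least $j$ with $f_j(g)\notin K_0\cup\dots\cup K_{i-1}$, and let $K_i$ be the range of $y_i$. Then $y_i$ is locally constant, so it depends only on a finite set $H_i\subset A\times\omega$. The sets $K_i$ are finite and pairwise disjoint.

If $\alpha$ is the first coordinate of an element of $K_i$, use Kronecker's approximation theorem to choose a positive integer $m_{i,\alpha}$ such that
\begin{align}
\|\theta m_{i,\alpha}-\tfrac12\|&<2^{-i-3}&&\text{if }(\alpha,\theta)\in K_i,\label{eq:half}\\
\|\theta m_{i,\alpha}\|&<2^{-i-3}&&\text{if }(\alpha,\theta)\in K_0\cup\dots\cup K_{i-1}.\label{eq:zero}
\end{align}
For all other $\alpha$ put $m_{i,\alpha}=0$, so that~\eqref{eq:zero} still holds. Now recursively choose integers $0=N_0<N_1<\cdots$ and finite sets $v_i\subset(A\cap I)\times\omega$ such that
\begin{enumerate}
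\item[(a)] $v_i$ has exactly $m_{i,\alpha}$ elements in column $\alpha$,
\item[(b)] $v_i$ is disjoint from $H_0\cup\dots\cup H_i$, and
\item[(c)] if $(\alpha,j)\in v_i$, then $j$ is even and $N_i\le a_{\alpha,j}<N_{i+1}$.
\end{enumerate}
Define $\ell\in\HH$ by $N_{\ell(k)}\le k<N_{\ell(k)+1}$. For $\alpha\in A\cap I$ let
\[s_{\alpha,k}(g)=|k\cap p(\alpha)^{-1}(1)|+|\{j\mid a_{\alpha,j}<k,\ g(\alpha,j)=1\}|,\]
so that $p\Vdash\dot S_\alpha(k)=s_{\alpha,k}(\dot g)$. Let $B_k$ be the set of $g\in2^{A\times\omega}$ such that for every $i<\ell(k)$, writing $y_i(g)=(\alpha,\theta)$, we have
\[\theta s_{\alpha,k}(g)\in\left[\tfrac c4,\tfrac{c+1}4\right)\pmod1.\]
Membership in $B_k$ depends only on a finite set $F_k\subset A\times\omega$, and
\begin{equation}\label{eq:B}
p\Vdash k\in\dot Z\rightarrow\dot g\in B_k.
\end{equation}
Finally, let $R=\{(\alpha,j)\mid\alpha\in A\setminus J,\ j\text{ odd}\}$ and enumerate its finite subsets as $t_0,t_1,\ldots$

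\smallskip

Next we work in $V[G_J]$, which contains the restriction $g_J$ of the code of $G$ to $(A\cap J)\times\omega$. For $z\in2^\omega$ and finite $t\subset R$ define $g_{z,t}\in2^{A\times\omega}$ as follows. It extends $g_J$, and on $(A\setminus J)\times\omega$ it is the characteristic function of $t\cup\bigcup\{v_i\mid z(i)=1\}$.

\begin{claim*}
For all $k$ and $t$, the set $\{z\res\ell(k)\mid g_{z,t}\in B_k\}$ has at most two elements.
\end{claim*}

Suppose not. Then there are $z,z'$ which agree at $\ell(k)$ and first differ at some $i<\ell(k)$, such that both $g=g_{z,t}$ and $g'=g_{z',t}$ lie in $B_k$. The functions $g,g'$ differ only on the sets $v_j$ with $j\ge i$. By~(b), $y_i(g)=y_i(g')$; call this pair $(\alpha,\theta)\in K_i$. By~(a), (c) and $z(\ell(k))=z'(\ell(k))$,
\[s_{\alpha,k}(g)-s_{\alpha,k}(g')=\sum_{i\le j<\ell(k)}\bigl(z(j)-z'(j)\bigr)m_{j,\alpha}.\]
Multiply by $\theta$, and apply~\eqref{eq:half} to the first summand and~\eqref{eq:zero} to the others. Modulo $1$, the result is at distance less than $\sum_{j\ge i}2^{-j-3}\le\frac14$ from $\frac12$. Thus $\theta s_{\alpha,k}(g)$ and $\theta s_{\alpha,k}(g')$ cannot lie in the same arc of length $\frac14$. This contradiction proves the Claim.

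\smallskip

Choose an array $u\in V[G_J]$ such that $\{u(k,2j),u(k,2j+1)\}$ includes the set from the Claim for $k$ and $t_j$. Given $z\in2^\omega\cap V$ and $h\in\HH\cap V$, we will show that $T(z,h)\in\U_0$, which completes the proof.

In $V$, recursively choose distinct $d_0,d_1,\ldots\in R$ and integers $0=k_0<k_1<\cdots$ such that
\begin{itemize}
\item $d_n\notin F_k$ for all $k<k_n$,
\item each subset of $\{d_0,\dots,d_n\}$ is $t_j$ for some $j$ with $2j+1<h(k_{n+1})$,
\item for $e\in2$, the set $D_e=\{d_n\mid n\equiv e\pmod2\}$ has infinitely many elements in each column $\alpha\in A\setminus J$.
\end{itemize}
Let $E_e=\bigcup\{[k_{n+1},k_{n+2})\mid n\equiv e\pmod2\}$, and fix $e$ with $E_e\in\U_0$. If $k\in[k_{n+1},k_{n+2})$ and $n\equiv e$, then $D_e\cap F_k\subseteq\{d_0,\dots,d_n\}$. Hence for $k\in E_e$, every subset of $D_e\cap F_k$ is $t_j$ for some $j$ with $2j+1<h(k)$.

Let $\sigma$ be the restriction of $g_{z,\emptyset}$ to $((A\setminus J)\times\omega)\setminus D_e$. This is a pattern in $V$, and $p*\sigma$ agrees with $p$ on $J$. So we can force over $V[G_J]$ to obtain a $\PP$-generic filter $G'$ with $G'_J=G_J$ and $p*\sigma\in G'$. Let $g'$ be its code relative to $p$.

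Suppose that $T(z,h)\notin\U_0$. As $p\in G'$, the set $\dot Z[G']$ contains some $k\in E_e\setminus T(z,h)$, and $g'\in B_k$ by~\eqref{eq:B}. The set $\{d\in D_e\cap F_k\mid g'(d)=1\}$ is $t_j$ for some $j$ with $2j+1<h(k)$. The functions $g'$ and $g_{z,t_j}$ agree on $F_k$, so $g_{z,t_j}\in B_k$. Therefore $z\res\ell(k)$ equals $u(k,2j)$ or $u(k,2j+1)$. This means $k\in T(z,h)$, a contradiction.
\end{proof}

Under $\mathsf{GCH}$, the next theorem applies to every $\kappa>\omega_1$ of uncountable cofinality, which is the full range considered in~\cite{CG}.

\begin{theorem}\label{thm:product}
Assume $\CH$, and let $\kappa\ge\omega_2$ satisfy $\kappa^\omega=\kappa$. If $G\subset\bigotimes_\kappa\PS$ is generic, then
\[V[G]\models\mathfrak c=\kappa\text{ and every ultrafilter is Tukey top.}\]
\end{theorem}

\begin{proof}
Cardinals are preserved and the reals $r_\alpha$ are distinct. By Lemma~\ref{lem:read} there are at most $\kappa^\omega$ reals in $V[G]$. Thus $\mathfrak c=\kappa$.

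Let $\dot\U$ be a name for an ultrafilter $\U$. We use the reflection argument from~\cite{CGV}. If $J\subset\kappa$ has size $\omega_1$, then by Lemma~\ref{lem:read} and $\CH$ there are $\omega_1$ names whose values include all subsets of $\omega$ in $V[G_J]$. For each of them, membership in $\dot\U$ is decided by a maximal antichain of size at most $\omega_1$. Add the supports of these antichains to $J$, and repeat this $\omega_1$ times. Let $J$ now denote the resulting set. Each real of $V[G_J]$ is determined by countably many coordinates, so it was considered at some stage. Hence $\U\cap V[G_J]\in V[G_J]$.

Now Proposition~\ref{prop:main} applies. Since $|(\kappa\setminus J)\times\Theta|=\kappa$, both alternatives say that $\U$ is Tukey top.
\end{proof}

\begin{theorem}\label{thm:iteration}
In the Silver model every ultrafilter is Tukey above $[\omega_1]^{<\omega}$. In particular, there are no basically generated ultrafilters.
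\end{theorem}

\begin{proof}
Let $\U\in V[G]$ be an ultrafilter. As in~\cite{CG}, there is $\alpha<\omega_2$ with $\U\cap V[G_\alpha]\in V[G_\alpha]$. The model $V[G]$ is an extension of $V[G_\alpha]$ by the iteration $\PS_{\omega_2}$ of $V[G_\alpha]$. Apply Proposition~\ref{prop:main} with $V[G_\alpha]$ as the ground model. The set $\Theta$ remains uncountable, so both alternatives give an uncountable strongly unbounded family.
\end{proof}

\section*{Building a P-measure}

\noindent
The construction in this section follows Mokobodzki's construction of medial limits under $\CH$, see~\cite{Mey}. What we add is that a suitable ground model construction still decides all subsets of $\omega$ after adding Silver reals.

An \emph{averaging sequence} is a sequence $\nu=\langle\nu_n\mid n\in\omega\rangle$ of finitely supported probability distributions on $\omega$ with $\min\supp\nu_n\ge n$. Write $\nu'\preceq\nu$ if for every $m$, almost all $\nu'_n$ are convex combinations of $\{\nu_j\mid j\ge m\}$. This is a preorder, and $\nu'\preceq\nu$ implies
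\begin{equation}\label{eq:lim}
\liminf_n\nu_n(X)\le\liminf_n\nu'_n(X)\le\limsup_n\nu'_n(X)\le\limsup_n\nu_n(X)
\end{equation}
for every $X\subseteq\omega$. Each sequence $\nu^0\succeq\nu^1\succeq\cdots$ has a lower bound. As its $n$-th term take $\nu^n_j$, with $j\ge n$ so large that $\nu^n_j$ is a convex combination of $\{\nu^i_l\mid l\ge n\}$ for each $i\le n$.

\begin{lemma}\label{lem:average}
Let $\nu$ be an averaging sequence and let $F\colon2^{\omega\times\omega}\to\mathcal P(\omega)$ be continuous. There are $\nu'\preceq\nu$ and a pattern $\sigma$ on $\omega\times\omega$ such that $\nu'_n(F(g))$ converges uniformly for $g\supseteq\sigma$.
\end{lemma}

\begin{proof}
Equip $2^{\omega\times\omega}$ with the coin-tossing measure. The functions $g\mapsto\nu_n(F(g))$ are continuous and bounded by $1$, so they have a weak cluster point $\psi$ in $L^2$. By Mazur's theorem there are convex combinations $\nu'_n$ of $\{\nu_j\mid j\ge n\}$ such that $g\mapsto\nu'_n(F(g))$ is within $2^{-n}$ of $\psi$ in $L^2$. These functions converge almost everywhere. By Egorov's theorem they converge uniformly on a closed set $C_0$ of positive measure.

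For $d\in\omega\times\omega$ let $\pi_d$ flip the coordinate $d$. If $C$ has positive measure, approximation by clopen sets shows that $C\cap\pi_d[C]$ has positive measure for all but finitely many $d$. Choose distinct $d_0,d_1,\ldots$, infinitely many in each column, such that all the sets $C_{n+1}=C_n\cap\pi_{d_n}[C_n]$ have positive measure. The set $\bigcap_nC_n$ is nonempty, closed, and invariant under each $\pi_{d_n}$. Restrict any of its elements to the complement of $\{d_n\mid n\in\omega\}$ to get $\sigma$. Every $g\supseteq\sigma$ then belongs to $C_0$.
\end{proof}

\begin{theorem}\label{thm:measure}
Assume $\CH$. There is a P-measure in every generic extension by $\PS_{\omega_2}$ or by $\bigotimes_\kappa\PS$.
\end{theorem}

\begin{proof}
In $V$, enumerate the continuous functions from $2^{\omega\times\omega}$ to $\mathcal P(\omega)$ as $F_\xi$, $\xi<\omega_1$. Using Lemma~\ref{lem:average}, build a $\preceq$-decreasing sequence $\langle\nu^\xi\mid\xi<\omega_1\rangle$ and patterns $\sigma_\xi$ such that $\nu^\xi_n(F_\xi(g))$ converges uniformly for $g\supseteq\sigma_\xi$. By continuity, this uniform convergence holds in every extension.

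Let $\dot X$ be a name for a subset of $\omega$. By Lemma~\ref{lem:read}, densely many $p$ force $\dot X=F(\dot g)$ for some continuous $F$ on $2^{A\times\omega}$. After identifying $A$ with $\omega$, we have $F=F_\xi$ for some $\xi$. Then $p*\sigma_\xi$ forces that $\lim_n\nu^\xi_n(\dot X)$ exists.

Thus for every $X\subseteq\omega$ in $V[G]$, the limit $\lim_n\nu_n^\xi(X)$ exists for some $\xi$. By~\eqref{eq:lim} it exists and has the same value for all larger $\xi$. Call this value $\mu(X)$. Clearly $\mu$ is a measure.

Let $\langle X_i\mid i\in\omega\rangle$ be decreasing. Since $\omega_1$ is preserved, a single $\xi$ works for all $X_i$. Choose $n_0<n_1<\cdots$ with $\nu^\xi_n(X_i)>\mu(X_i)-2^{-i}$ for all $n\ge n_i$, and put
\[Z=\bigcup\{X_i\cap\supp\nu^\xi_n\mid i\in\omega,\ n_i\le n<n_{i+1}\}.\]
Then $Z\setminus X_i$ is finite for each $i$, and $\liminf_n\nu^\xi_n(Z)\ge\inf_i\mu(X_i)$. By~\eqref{eq:lim}, $\mu(Z)=\inf_i\mu(X_i)$.
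\end{proof}

\section*{Destroying nowhere dense ultrafilters}

\noindent
To destroy P-measures as well, we replace the Silver bits with elements of a group whose action has no invariant measure. The resulting poset resembles Miller's infinitely equal forcing~\cite{Mi}.

Fix a countable group $\Gamma=\{\gamma_i\mid i\in\omega\}$ of homeomorphisms of $2^\omega$ with the following property: for all nonempty clopen sets $R$ and $O$, some element of $\Gamma$ maps $2^\omega\setminus R$ into $O$. Such a group exists as there are only countably many pairs of clopen sets. Put $\Gamma_n=\{\gamma_0,\dots,\gamma_n\}$.

Let $q$ be an $\omega$-sequence of nonempty finite subsets of $\Gamma$. Write $q[a,b)$ for the set of products $g_ag_{a+1}\cdots g_{b-1}$ with $g_k\in q(k)$; the empty product is the identity. Call $k$ \emph{$n$-wide} in $q$ if $\Gamma_n\subseteq g\cdot q(k)$ for every $g\in q[0,k)$. This is unaffected by shrinking coordinates other than $k$.

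The poset $\QQ$ consists of all $q$ which have an $n$-wide coordinate for every $n$, ordered by coordinatewise inclusion. Each condition has infinitely many $n$-wide coordinates, because the sets $q(k)$ are finite. The poset is Borel and adds a generic sequence $r\in\Gamma^\omega$. Fix $x_0\in2^\omega$ and define
\[\varphi(k)=r(0)r(1)\cdots r(k)(x_0).\]

\begin{lemma}\label{lem:proper}
The poset $\QQ$ is proper and has the Sacks property.
\end{lemma}

\begin{proof}
First, $\QQ$ is closed under finite modifications. Suppose that $q'$ agrees with $q\in\QQ$ from $a$ on, and fix $g\in q[0,a)$. Given $n$, choose $n'$ with $g(g')^{-1}\Gamma_n\subseteq\Gamma_{n'}$ for all $g'\in q'[0,a)$. Then every $k\ge a$ which is $n'$-wide in $q$ is $n$-wide in $q'$.

Let $q\in\QQ$ and let $D_n$, $n\in\omega$, be open dense sets. Put $b_0=1$ and $b_{n+1}=(n+1)b_n^2$. We shrink $q$ in $\omega$ steps. Before step $n$, the coordinates below some $a$ are frozen and $\prod_{k<a}q(k)$ has at most $b_n$ elements; initially $a=0$. Consider these elements $s$ one at a time. For each of them, shrink the coordinates from $a$ on so that replacing $q(k)$ by $\{s(k)\}$ for all $k<a$ gives an element of $D_n$. This is possible by the first paragraph. Then choose an $n$-wide $k\ge a$, shrink the coordinates in $[a,k)$ to singletons, and shrink $q(k)$ to $\bigcup\{g^{-1}\Gamma_n\mid g\in q[0,k)\}$. This set has at most $(n+1)b_n$ elements, and $k$ stays $n$-wide. Freeze the coordinates up to $k$.

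The limit is a condition, and for each $n$ a subset of $D_n$ of size at most $b_n$ is predense below it. This gives the Sacks property. If $q$ and the sets $D_n$ belong to a countable elementary submodel, each step can be done in that model. This gives properness.
\end{proof}

\begin{proposition}\label{prop:nwd}
Let $\mu$ be a measure, $N\subset2^\omega$ closed nowhere dense, and $\varepsilon>0$. For every $q\in\QQ$ there are $q'\le q$ and $Y\subseteq\omega$ such that $\mu(Y)>1-\varepsilon$ and $q'\Vdash\dot\varphi[Y]\cap N=\emptyset$.
\end{proposition}

\begin{proof}
We may assume that there are $a_0<a_1<\cdots$ such that $a_n$ is $n$-wide and all other coordinates of $q$ are singletons. For $k\in[a_n,a_{n+1})$ let $\pi(k)$ be the image of $x_0$ under the only element of $q[a_n+1,k+1)$. Fix an integer $L\ge2$ with $2/L<\varepsilon$. Among any $L$ disjoint nonempty clopen sets there is one, say $R$, with $\mu(\pi^{-1}[R])\le1/L$.

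We choose $0=n_0<n_1<\cdots$ and $\delta_j\in\Gamma$. Given $n_j$, let $P_j=q[0,a_{n_j}+1)$. The set $\bigcup\{g^{-1}[N]\mid g\in P_j\}$ is nowhere dense, so there is $\delta_j\in\Gamma$ such that
\begin{equation}\label{eq:avoid}
g\delta_j[2^\omega\setminus R]\cap N=\emptyset\quad\text{for all }g\in P_j.
\end{equation}
Take $n_{j+1}>n_j$ with $P_j\delta_j\subseteq\Gamma_{n_{j+1}}$.

Fix $e<L$ such that the union of the intervals $[a_{n_j},a_{n_{j+1}})$ with $j\equiv e\pmod L$ has measure at most $1/L$. Let $Y$ consist of all $k\ge a_{n_e}$ outside this union with $\pi(k)\notin R$. Then $\mu(Y)>1-\varepsilon$.

To define $q'$, keep the coordinates $a_{n_j}$ with $j\equiv e$, and shrink the other coordinates $a_n$ to singletons in increasing order. The choice is arbitrary unless $n_{j+1}\le n<n_{j+L}$ for some $j\equiv e$. In that case let $g'$ be the only element of $q'[a_{n_j}+1,a_n)$. For any $g\in P_j$ we have $g\delta_j\in\Gamma_n\subseteq gg'\cdot q(a_n)$, so we can put $q'(a_n)=\{(g')^{-1}\delta_j\}$. The kept coordinates witness $q'\in\QQ$.

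Each $k\in Y$ lies in $[a_n,a_{n+1})$ for some $n$ and $j$ as above. So $q'$ forces that $\dot\varphi(k)=g\delta_j(\pi(k))$ for some $g\in P_j$, and~\eqref{eq:avoid} applies.
\end{proof}

\begin{theorem}\label{thm:nwd}
Assume $\CH$, and let $G$ be generic for the countable support iteration of $\QQ$ of length $\omega_2$. In $V[G]$, for every measure $\mu$ there is $\varphi\colon\omega\to2^\omega$ such that $\mu(\varphi^{-1}[N])=0$ for all nowhere dense $N$. In particular, $V[G]$ has no nowhere dense ultrafilters and no P-measures.
\end{theorem}

\begin{proof}
The iteration has the Sacks property. It is known that every nowhere dense $N\in V[G]$ is then contained in a closed nowhere dense set coded in $V$; we recall the reason. By bounding there is a partition of $\omega$ into intervals $I_j$ in $V$, together with strings $s_j\in2^{I_j}$ which no element of $N$ extends. Group the intervals into consecutive blocks, the $n$-th of which has $n+1$ intervals. The Sacks property gives $n+1$ candidates for the tuple of strings on the $n$-th block. Let $w_n$ copy the $i$-th candidate on the $i$-th interval of this block. Then $\{x\mid w_n\not\subset x\text{ for all }n\}$ is as required.

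By the usual reflection argument (for measures, see~\cite{BCM}), there is $\alpha<\omega_2$ such that the restriction of $\mu$ to $V[G_\alpha]$ belongs to $V[G_\alpha]$. Let $\varphi$ be defined from the generic sequence added at stage $\alpha$. Proposition~\ref{prop:nwd}, applied in $V[G_\alpha]$, shows that $\mu(\varphi^{-1}[N])=0$ for every closed nowhere dense $N$ coded in $V$, and hence for every nowhere dense $N$.

Taking $\mu$ to be two-valued, we see that no ultrafilter is nowhere dense. Suppose that $\mu$ is a P-measure. The function $O\mapsto\mu(\varphi^{-1}[O])$ on clopen sets extends to a Borel probability measure, which is positive on some closed nowhere dense set $C$. Let $O_i$ be the clopen $2^{-i}$-neighborhood of $C$. The sets $\varphi^{-1}[O_i]$ have a pseudointersection $Z$ with $\mu(Z)>0$. Only finitely many points of $\varphi[Z]$ lie outside each $O_i$, so $\varphi[Z]$ is nowhere dense. This contradicts the choice of $\varphi$.
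\end{proof}

\section*{Concluding remarks}

\noindent
By Theorems~\ref{thm:product} and~\ref{thm:measure}, a P-measure can exist while all ultrafilters are Tukey top and the continuum is arbitrarily large. This strengthens the separation of P-measures from P-points in~\cite{BCM}.

We have not been able to replace $\omega_1$ by $\omega_2$ in Theorem~\ref{thm:iteration}. The Claim in Proposition~\ref{prop:main} relies on the conditions $p(\alpha)$, $\alpha\in I$, being in the ground model. In an iteration, later coordinates of $p$ can react to whatever is written into earlier ones. We therefore used a single coordinate, which provides only $\omega_1$ sets. The following questions are left open.

\begin{problem}
Is every ultrafilter in the iterated Silver model Tukey top?
\end{problem}

\begin{problem}
Is there a nowhere dense ultrafilter in the Silver model?
\end{problem}

\section*{Appendix}

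\noindent
We prove Lemma~\ref{lem:read} for the iteration and indicate the change for the product. For a finite set $F$ of coordinates and $n\in\omega$, write $q\le_{F,n}p$ if $q\le p$ and, for each $\alpha\in F$, the condition $q\res\alpha$ forces that $\cod q(\alpha)$ and $\cod p(\alpha)$ have the same first $n$ elements. For $\sigma\in2^{F\times n}$ we have the following.
\begin{enumerate}
\item[(i)] If $q\le_{F,n}p$, then $q*\sigma\le p*\sigma$.
\item[(ii)] If $q\le p*\sigma$, then there is $p'\le_{F,n}p$ with $p'*\sigma\le q$.
\end{enumerate}
The first statement is immediate. For the second, let $p'(\alpha)$ be a name for $p(\alpha)$ if $q\res\alpha\notin G_\alpha$. Otherwise let it be a name for $q(\alpha)$, where for $\alpha\in F$ we erase the values at the first $n$ elements of $\cod p(\alpha)$. Induction on $\alpha$ gives $p'\res\alpha\le_{F\cap\alpha,n}p\res\alpha$ and $(p'*\sigma)\res\alpha\le q\res\alpha$. For the product, always use the second alternative in the definition of $p'(\alpha)$.

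Start with any $p_0$. Applying (ii) once for each $\sigma$, and using (i), find $p_{n+1}\le_{F_n,n}p_n$ such that $p_{n+1}*\sigma$ decides $\tau_n$ for every $\sigma\in2^{F_n\times n}$. Choose the finite sets $F_n$ to be increasing, with an infinite union $A$ which covers the supports of all $p_n$. The fusion lemma~\cite{Ba1} gives $p$ with support contained in $A$ and $p\le_{F_n,n}p_{n+1}$ for all $n$. By (i), $p*\sigma$ decides $\tau_n$ for each $\sigma\in2^{F_n\times n}$. Let $f_n(g)$ be the value decided by $p*(g\res(F_n\times n))$. An extension of $p$ which forces $\dot g\res(F_n\times n)=\sigma$ lies below $p*\sigma$. Hence $p\Vdash\tau_n=f_n(\dot g)$. \qed

\end{document}
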